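# Dirac points for the honeycomb lattice with circular obstacles: a short proof by inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Li, Lin and Zhang on Dirac points for a honeycomb lattice of small impenetrable disks. Inversion in the boundary of the disk turns a sum of plane waves into an explicit quasimode that satisfies the boundary condition exactly. One min–max lemma then yields both the eigenvalues and the conical dispersion surfaces. The Dirichlet and Neumann problems, and the lower and higher bands, are handled by the same argument. We obtain a sharper remainder for the Dirac frequency and show that there is a Dirac point near every singular frequency.

## 1. Introduction

A Dirac point is a point at which two dispersion surfaces of a periodic medium meet in a cone. Such points are a common starting point in the design of topological photonic and phononic materials, because breaking a symmetry can open a gap there that supports interface modes [9, 12].

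Dirac points were found by Wallace [19] in the tight-binding model of graphene. Fefferman and Weinstein [6] established them for Schrödinger operators with honeycomb potentials, and Berkolaiko and Comech [3] derived the degeneracy and the conical shape from the symmetry group. Point scatterers, bubbles and high-contrast media are studied in [2, 4, 10, 11]. Impenetrable disks were treated by Li, Lin and Zhang [13], and Dirichlet obstacles of more general shape by Li, Lin, Qiu and Zhang [12]. Both papers rely on boundary integral equations.

We work in the setting of [13], with the origin moved to the center of an obstacle. Let $\Lambda$ be the lattice generated by $a(\frac{\sqrt3}{2},\pm\frac12)$, let $\Lambda^*$ be its reciprocal lattice, and let $Y$ be the hexagonal cell centered at the origin. Let $D_\varepsilon=\{|x|<\varepsilon\}$ and $Y_\varepsilon=Y\setminus\overline{D_\varepsilon}$. For a Bloch wave vector $\kappa$, the eigenvalue problem is

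$$
\Delta u+\omega^2u=0\ \text{ outside }\overline{D_\varepsilon}+\Lambda,\qquad u(x+e)=e^{i\kappa\cdot e}u(x)\quad(e\in\Lambda),
\tag{1.1}
$$

with either $u=0$ (Dirichlet) or $\partial_\nu u=0$ (Neumann) on the obstacles. Its frequencies, in increasing order, are the band functions.

Fix the vertex $\kappa^*=\frac{2\pi}{a}(\frac1{\sqrt3},\frac13)$ of the Brillouin zone. The pair $(\kappa^*,\omega^*)$ is a *Dirac point* with slope $s>0$ if $\omega^*$ has multiplicity two at $\kappa^*$ and the two band functions through it are

$$
\omega^\pm(\kappa)=\omega^*\pm s|\kappa-\kappa^*|+O(|\kappa-\kappa^*|^2).
$$

The numbers $|p|$ with $p\in\kappa^*+\Lambda^*$ are called *singular frequencies*. They are the frequencies at $\kappa^*$ of the medium without obstacles, and the first three are $|\kappa^*|$, $2|\kappa^*|$ and $\sqrt7|\kappa^*|$.

The main result of [13] (Theorems 3.15 and 4.3 there) says that, for small $\varepsilon$, the first two Dirichlet bands form a Dirac point with

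$$
\omega^*=|\kappa^*|+\frac{\alpha}{|\kappa^*|}\varepsilon^2+O(\varepsilon^3),\qquad
s=\frac{1+O(\varepsilon)}{3\omega^*}\,\frac{2\pi}{a},\qquad
\alpha:=\frac{2\pi}{3|Y|}\Big(\frac{2\pi}{a}\Big)^2 .
\tag{1.2}
$$

It also gives the third eigenvalue and the boundary densities of the eigenfunctions. Sections 5 and 6 of [13] treat the next two singular frequencies and the Neumann problem. We prove all of these results, with $O(\varepsilon^4|\ln\varepsilon|)$ in place of $O(\varepsilon^3)$, and extend them to every singular frequency. Two slopes for the higher bands, and the windows used in [13] to locate the eigenvalues, need correction; see Remarks 3.3 and 5.3.

The proof in [13] decomposes the quasi-periodic Green's function, estimates an infinite matrix, solves nonlinear characteristic equations, and differentiates the matrix in $\kappa$ and $\omega$. We use instead the observation that, if $v$ is smooth and $v(0)=0$, then

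$$
v(x)\mp v(\varepsilon^2x/|x|^2)
$$

satisfies the Dirichlet ($-$) or Neumann ($+$) condition on $\partial D_\varepsilon$. When $v$ is a sum of plane waves, this function nearly solves (1.1). Green's formula and the min–max principle do the rest.

The ingredients have classical sources.

- The reflection is Kelvin's, in the form of Milne-Thomson's circle theorem [14].
- The symmetry argument for the cone is that of [3, 6].
- Lemma 2.2 is a variant of Colin de Verdière's lemma on small eigenvalues [5], and Lemma 3.1 is a case of the spectral convergence of Rauch and Taylor [17].
- The leading eigenvalue shifts are of the type found by Ozawa [15, 16] for simple eigenvalues in domains with a small hole.

Closest in method are the works of Flucher [8], Abatangelo, Léna and Musolino [1], and Felli, Liverani and Ognibene [7] on multiple eigenvalues in bounded perforated domains. The last two combine the lemma of [5] with correctors defined by variational problems, and their expansions have $o(\cdot)$ remainders. Our corrector is explicit, which makes the error bounds immediate. No result of these papers is assumed below.

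Section 2 constructs the quasimodes. Section 3 determines the eigenvalues and eigenfunctions at $\kappa^*$. Section 4 establishes the cone and completes the proof of (1.2). Section 5 is devoted to the higher bands.

## 2. Quasimodes for the Dirichlet and Neumann eigenvalue problems

In this section we split the problem at $\kappa^*$ by symmetry and construct approximate eigenfunctions. We set $\sigma=1$ for the Dirichlet problem and $\sigma=-1$ for the Neumann problem.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(Y_\varepsilon)$, and add a subscript $Y$ for those of $L^2(Y)$. Polar coordinates are denoted by $(r,\theta)$. A singular frequency $k$ is fixed and $\varepsilon$ is small. Constants may depend on $a$ and $k$, but not on $\varepsilon$ unless stated.

### 2.1. Symmetry and plane waves

Let $A_\varepsilon$ be the self-adjoint operator $-\Delta$ of (1.1) at $\kappa=\kappa^*$. It has compact resolvent, and its form is $q(u,w)=\langle\nabla u,\nabla w\rangle$.

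Let $Q$ be the counterclockwise rotation by $2\pi/3$ and let $\tau=e^{2\pi i/3}$. Since $Q$ preserves $\Lambda$ and $\kappa^*+\Lambda^*$, the operator $A_\varepsilon$ is the direct sum of its parts in the three *sectors*

$$
\{u:\ u(Qx)=\tau^ju(x)\},\qquad j=0,\pm1 .
$$

The antiunitary map $u(x)\mapsto\overline{u(-x)}$ commutes with $A_\varepsilon$ and exchanges the sectors $\pm1$. These two sectors therefore have the same spectrum.

Let $\Sigma=\{p\in\kappa^*+\Lambda^*:|p|=k\}$, and let $\theta_p$ be the polar angle of $p$. Put

$$
N=\#\Sigma,\qquad \beta=\pi N/|Y| .
$$

The rotation permutes the plane waves $e^{ip\cdot x}$, $p\in\Sigma$, in cycles of length three. Hence their span meets sector $j$ in a space $E_j$ of dimension $N/3$. This space contains the unit vector

$$
v_j(x)=(N|Y|)^{-1/2}\sum_{p\in\Sigma}e^{ij\theta_p}e^{ip\cdot x}.
$$

Evaluating the plane waves and their gradients at the origin gives, for $v\in E_j$,

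$$
\begin{aligned}
j=0:&\quad v(0)=\sqrt{\beta/\pi}\,\langle v,v_0\rangle_Y,&&\nabla v(0)=0,\\
j=\pm1:&\quad v(0)=0,&&\nabla v(0)=\tfrac{ik}{2}\sqrt{\beta/\pi}\,\langle v,v_j\rangle_Y\,(1,ij).
\end{aligned}
\tag{2.1}
$$

In particular, every function in $E_j':=\{v\in E_j:\langle v,v_j\rangle_Y=0\}$ is $O(r^2)$. For the first two singular frequencies, $N=3$ and $E_j'=\{0\}$.

### 2.2. Construction of the quasimodes by inversion

Fix a smooth radial cutoff $\chi\ge0$ that equals $1$ for $r\le a/4$ and $0$ for $r\ge a/3$. For $v\in E_j$, let $v^*(x)=v(\varepsilon^2x/r^2)$ and define

$$
Tv=v-\chi h,\qquad h=\sigma\big(v^*-v(0)\big)+v(0)\,\ell(r)
$$

on $Y_\varepsilon$, extended quasi-periodically. The radial function $\ell$, which matters only for $j=0$, is

$$
\ell(r)=\frac{\ln r}{\ln\varepsilon}\ \ \text{(Dirichlet)},\qquad
\ell(r)=-k^2\Big(\frac{\varepsilon^4}{4r^2}+\frac{\varepsilon^2}{2}\ln r\Big)\ \ \text{(Neumann)}.
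$$

On the circle $r=\varepsilon$ we have $v^*=v$ and $\partial_rv^*=-\partial_rv$. Hence, on that circle,

$$
\begin{aligned}
\text{Dirichlet:}&\quad Tv=0,&&\partial_rTv=2\partial_rv+\frac{v(0)}{\varepsilon|\ln\varepsilon|},\\
\text{Neumann:}&\quad \partial_rTv=0,&&Tv=2v-(1+\ell(\varepsilon))\,v(0).
\end{aligned}
\tag{2.2}
$$

Thus $Tv$ lies in the domain of $A_\varepsilon$, and in sector $j$. The eigenvalue shift $\mu_j$ and the size $\eta_j$ of the residual will be

$$
(\mu_j,\eta_j)=
\begin{cases}
\big(\sigma\beta k^2\varepsilon^2,\ \varepsilon^2|\ln\varepsilon|^{1/2}\big),& j=\pm1,\\
\big(\beta k^2\varepsilon^2,\ \varepsilon^2|\ln\varepsilon|^{1/2}\big),& j=0,\ \text{Neumann},\\
\big(2\beta|\ln\varepsilon|^{-1},\ |\ln\varepsilon|^{-1}\big),& j=0,\ \text{Dirichlet}.
\end{cases}
$$

In each case $\eta_j^2=o(|\mu_j|)$ and $|\mu_j|\le C\eta_j$.

**Lemma 2.1.** *Let $v\in E_j$ with $\|v\|_Y=1$, and let $f=(A_\varepsilon-k^2)Tv$.*

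(i) *$\|Tv-v\|+\|f\|\le C\eta_j$, and hence $\|Tv\|=1+O(\eta_j)$. For $j=\pm1$, also $\|Tv-v\|_{H^1(Y_\varepsilon)}\le C\varepsilon$.*

(ii) *If $v=O(r^d)$ with $d\ge2$, then $|Tv-v|+|f|\le C(\varepsilon^2/r)^d$. In particular, $\|f\|\le C\varepsilon^3$ for $v\in E_j'$.*

(iii) *$\langle f,Tv\rangle=\mu_j|\langle v,v_j\rangle_Y|^2+O(\eta_j^2)$.*

*Proof.* We have $f=(\Delta+k^2)(\chi h)$. Inversion is conformal, so $\Delta v^*=-k^2(\varepsilon/r)^4v^*$. Consequently

$$
\Delta h=-k^2(\varepsilon/r)^4v^*\ \ \text{(Dirichlet)},\qquad
\Delta h=k^2(\varepsilon/r)^4\big(v^*-v(0)\big)\ \ \text{(Neumann)}.
$$

The inverted point has modulus $\varepsilon^2/r$. Except in the Dirichlet case with $v(0)\ne0$, it follows that

$$
|h|+r|\nabla h|+|\Delta h|\le C\varepsilon^2/r ,
$$

and the right side improves to $C(\varepsilon^2/r)^d$ if $v=O(r^d)$. Integration gives (i) and (ii). In the excepted case, the additional terms in $\chi h$ and $f$ are bounded by multiples of $(1+|\ln r|)/|\ln\varepsilon|$ and $(\varepsilon/r)^4$. Their $L^2$ norms are $O(1/|\ln\varepsilon|)$, so (i) still holds.

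By (i), $\langle f,Tv\rangle=\langle f,v\rangle+O(\eta_j^2)$. In Green's formula the contributions of opposite sides of $Y$ cancel, so

$$
\langle f,v\rangle=\int_{\partial D_\varepsilon}\big(\bar v\,\partial_rTv-Tv\,\partial_r\bar v\big)\,ds .
\tag{2.3}
$$

The divergence theorem in $D_\varepsilon$ and Taylor's formula give

$$
\Phi(v):=\int_{\partial D_\varepsilon}\bar v\,\partial_rv\,ds=\int_{D_\varepsilon}\big(|\nabla v|^2-k^2|v|^2\big)\,dx
=\pi\varepsilon^2\big(|\nabla v(0)|^2-k^2|v(0)|^2\big)+O(\varepsilon^4).
$$

Likewise, $\int_{\partial D_\varepsilon}\partial_rv\,ds=-\pi k^2\varepsilon^2v(0)+O(\varepsilon^4)$. Inserting (2.2) into (2.3), we obtain

$$
\langle f,v\rangle=2\sigma\Phi(v)+
\begin{cases}
0,& v(0)=0,\\
-\pi k^2\varepsilon^2|v(0)|^2+O(\varepsilon^4|\ln\varepsilon|),& j=0,\ \text{Neumann},\\
2\pi|v(0)|^2/|\ln\varepsilon|+O(\varepsilon^2),& j=0,\ \text{Dirichlet}.
\end{cases}
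\tag{2.4}
$$

Now (iii) follows from (2.1). ∎

### 2.3. From quasimodes to eigenvalues

The *Ritz values* of a form on a finite-dimensional subspace are the eigenvalues of its restriction to that subspace.

**Lemma 2.2.** *Let $q$ be a closed nonnegative form whose operator has compact resolvent, and put $\|w\|_q^2=q(w,w)+\|w\|^2$. Let $\lambda\ge0$, $0<g\le1$ and $C_0=2+\lambda$, and let $P$ be the spectral projection for $(\lambda-g,\lambda+g)$. Suppose that $X$ is a finite-dimensional subspace of the form domain such that*

$$
|q(x,w)-\lambda\langle x,w\rangle|\le\eta\|x\|\,\|w\|_q
$$

*for all $x\in X$ and all $w$ in the form domain, where $C_0\eta<g$.*

(i) *For $x\in X$, $\|x-Px\|_q\le C_0\eta\|x\|/g$. In particular, $P$ is injective on $X$.*

(ii) *If $\operatorname{rank}P=\dim X$, then the eigenvalues in $(\lambda-g,\lambda+g)$ and the Ritz values on $X$, both in increasing order, differ by at most $2C_0\eta^2/g$.*

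*Proof.* Expand $y=x-Px=\sum c_iu_i$ in orthonormal eigenvectors, whose eigenvalues satisfy $|\lambda_i-\lambda|\ge g$. Put $B=\sum|\lambda_i-\lambda||c_i|^2$.

Testing with $w=\sum\operatorname{sgn}(\lambda_i-\lambda)c_iu_i$ gives $B\le\eta\|x\|\|y\|_q$. Since $1+\lambda_i\le C_0|\lambda_i-\lambda|/g$, we also have $\|y\|_q^2\le C_0B/g$. These two inequalities give (i), and also $B\le C_0\eta^2\|x\|^2/g$.

Let $\rho(x)=q(x,x)/\|x\|^2-\lambda$. By orthogonality,

$$
\big(\rho(x)-\rho(Px)\big)\|x\|^2=q(y,y)-\lambda\|y\|^2-\rho(Px)\|y\|^2 .
$$

The right side has modulus at most $B+g\|y\|^2\le2B$. Under the hypothesis of (ii), $P$ maps $X$ bijectively onto the range of $P$, so the min–max principle proves (ii). ∎

## 3. Eigenvalues and eigenfunctions at $\kappa=\kappa^*$

We first check that the quasimodes account for all eigenvalues. Their expansions then follow from the two lemmas above.

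### 3.1. The number of eigenvalues

We need the inequality

$$
\int_{Y_\varepsilon}\frac{|u|^2}{r}\,dx\le C\|u\|_{H^1(Y_\varepsilon)}^2 .
\tag{3.1}
$$

It follows by integrating the identity

$$
\int_\varepsilon^\infty\chi|u|^2\,dr=-\varepsilon|u(\varepsilon,\theta)|^2-\int_\varepsilon^\infty r\,\partial_r(\chi|u|^2)\,dr
$$

over $\theta$ and dropping the negative boundary term. Call the numbers $|p|^2$, $p\in\kappa^*+\Lambda^*$, the *free eigenvalues*.

**Lemma 3.1.** *Let $I$ be a bounded open interval whose endpoints are not free eigenvalues. For small $\varepsilon$, in each sector, $A_\varepsilon$ has as many eigenvalues in $I$ as the operator without obstacles, counted with multiplicity.*

*Proof.* It has at least as many, by Lemmas 2.1(i) and 2.2(i) applied to $X=TE_j$ for each free eigenvalue in $I$.

Conversely, suppose that along a sequence $\varepsilon\to0$ there are $d$ orthonormal eigenfunctions in sector $j$ with eigenvalues in $I$. Extend them by zero to $Y$. They are bounded in $H^1(Y_\varepsilon)$, and by (3.1) their mass in $\{r<\delta\}$ is at most $C\delta$. By Rellich's theorem, a subsequence converges in $L^2(Y)$ to $d$ orthonormal functions in sector $j$. We may assume that the eigenvalues converge too.

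Let $u_\varepsilon\to u$ and $\lambda_\varepsilon\to\lambda$ be one of these $d$ sequences. For any singular frequency $k$ and any $v\in E_j$,

$$
(\lambda_\varepsilon-k^2)\langle Tv,u_\varepsilon\rangle=\langle f,u_\varepsilon\rangle\to0 .
$$

Thus $\langle v,u\rangle_Y=0$ unless $k^2=\lambda$. The plane waves are complete, so $u$ is a free eigenfunction with eigenvalue $\lambda\in I$. Hence $d$ is at most the free count. ∎

### 3.2. Asymptotic expansion of the eigenvalues

Fix $g\in(0,1]$ such that $k^2$ is the only free eigenvalue in $[k^2-g,k^2+g]$.

**Theorem 3.2.** *For small $\varepsilon$, problem (1.1) at $\kappa^*$ has exactly $N$ frequencies with $|\omega^2-k^2|<g$, counted with multiplicity. They are:*

(a) *a frequency of multiplicity two, with eigenfunctions $u_{\pm1}$ in the sectors $\pm1$,*

$$
\omega^*=k+\tfrac12\sigma\beta k\,\varepsilon^2+O(\varepsilon^4|\ln\varepsilon|);
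$$

(b) *a simple frequency, with eigenfunction $u_0$ in sector $0$,*

$$
\omega^{**}=k+\frac{\beta}{k|\ln\varepsilon|}+O\Big(\frac1{\ln^2\varepsilon}\Big)\ \ \text{(Dirichlet)},\qquad
\omega^{**}=k+\tfrac12\beta k\,\varepsilon^2+O(\varepsilon^4|\ln\varepsilon|)\ \ \text{(Neumann)};
$$

(c) *$N-3$ frequencies of the form $k+O(\varepsilon^3)$.*

*The eigenfunctions can be written as $u_j=Tv+w$, where $v\in E_j$ is a unit vector and*

$$
\|v-v_j\|_Y\le C(\varepsilon+\eta_j),\qquad \|w\|_{H^1(Y_\varepsilon)}+\|\Delta w\|\le C\eta_j .
\tag{3.2}
$$

*Proof.* We work in sector $j$, where Lemma 3.1 gives exactly $N/3$ eigenvalues in the interval. By Lemma 2.1, for a unit vector $v\in E_j$ the Rayleigh quotient of $Tv$ is

$$
k^2+\mu_j|\langle v,v_j\rangle_Y|^2+O(\eta_j^2).
$$

By min–max, one Ritz value on $TE_j$ is $k^2+\mu_j+O(\eta_j^2)$. Lemma 2.2(ii) then gives an eigenvalue

$$
\lambda_j=k^2+\mu_j+O(\eta_j^2).
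$$

Next apply Lemma 2.2(i) to $TE_j'$, with $\eta=C\varepsilon^3$ and with $g$ replaced by a large multiple of $\varepsilon^3$. This gives $N/3-1$ eigenvalues of the form $k^2+O(\varepsilon^3)$. Since $|\lambda_j-k^2|\ge c\varepsilon^2$, these are all the remaining ones.

By symmetry, $\lambda_1=\lambda_{-1}$. The values of $\mu_0$ and $\mu_1$ show that $\lambda_0\neq\lambda_1$. Taking square roots proves (a)–(c).

The projection $P$ maps $TE_j$ onto its range. So there is a unit vector $v\in E_j$ for which $u_j=PTv$ is an eigenfunction for $\lambda_j$. Let $w=u_j-Tv$. The bounds on $w$ follow from Lemma 2.2(i) and the identity

$$
-\Delta w=(\lambda_j-k^2)u_j+k^2w-f .
$$

For a unit vector $v'\in E_j'$, Lemma 2.1(ii) gives $(\lambda_j-k^2)\langle Tv',u_j\rangle=O(\varepsilon^3)$. Therefore

$$
\langle v',v\rangle_Y=\langle Tv',u_j\rangle+O(\eta_j)=O(\varepsilon+\eta_j).
$$

After multiplying $u_j$ by a constant phase, this is the bound on $v-v_j$. ∎

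**Remark 3.3.** For $k=|\kappa^*|$ we have $N=3$, $\frac12\beta k=\alpha/|\kappa^*|$ and $\beta/k=3\pi/(|Y||\kappa^*|)$. These are the coefficients in Theorems 3.15 and 6.1 of [13]. The windows called $\Omega_\varepsilon$ in [13] must be enlarged to contain all the eigenvalues stated there. For example, the first window ends at $\omega^2-k^2=4\pi/(|Y||\ln\varepsilon|)$, whereas $\mu_0=6\pi/(|Y||\ln\varepsilon|)$. Theorem 3.2 avoids this issue by listing every eigenvalue in a fixed interval.

### 3.3. Boundary values of the eigenfunctions

The frequencies $\omega^*$ and $\omega^{**}$ are not singular, so the quasi-periodic Green's function exists at both. By Green's formula, a Dirichlet eigenfunction is the single-layer potential of its normal derivative, and a Neumann eigenfunction is, up to sign, the double-layer potential of its trace. The next theorem is therefore the description of the eigenspaces given in [13]. It is not needed for the cone.

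**Theorem 3.4.** *After multiplication of $u_j$ by a nonzero constant, the following hold in the periodic Sobolev spaces on $[0,2\pi]$:*

$$
\begin{aligned}
\text{Dirichlet:}&\quad \partial_ru_j(\varepsilon,\theta)=e^{ij\theta}+O(\varepsilon)\ \text{ in }H^{-1/2},&&j=0,\pm1,\\
\text{Neumann:}&\quad u_j(\varepsilon,\theta)=e^{ij\theta}+O(\varepsilon)\ \text{ in }H^{1/2},&&j=\pm1 .
\end{aligned}
$$

*These functions contain only Fourier modes $m\equiv j\pmod 3$.*

*Proof.* The last assertion holds because $u_j$ lies in sector $j$. Write $u_j=Tv+w$ as in (3.2). Let $\phi_m=\chi\,(\varepsilon/r)^{|m|}e^{im\theta}$ for $m\ne0$, and let $\phi_0=\chi\ln r/\ln\varepsilon$. Green's formula gives

$$
b_m:=\int_0^{2\pi}\big(\varepsilon\partial_rw+|m|w\big)(\varepsilon,\theta)\,e^{-im\theta}\,d\theta
=\langle w,\Delta\phi_m\rangle-\langle\Delta w,\phi_m\rangle .
$$

The mode $m=0$ is needed only in the Dirichlet case, where $w=0$ on the circle. Since $\Delta\phi_m$ is supported in $a/4\le r\le a/3$, direct integration and (3.2) give

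$$
|b_m|\le C\eta_j\big(\|\phi_m\|+\|\Delta\phi_m\|\big)\le C\eta_j
\begin{cases}
|\ln\varepsilon|^{-1},&m=0,\\
\varepsilon|\ln\varepsilon|^{1/2},&|m|=1,\\
\varepsilon|m|^{-1/2},&|m|\ge2.
\end{cases}
$$

Let $j=\pm1$. Then $\sum_{m\neq0}|b_m|^2/|m|=O(\varepsilon^4)$. This says that $\varepsilon\partial_rw=O(\varepsilon^2)$ in $H^{-1/2}$ in the Dirichlet case, and that $w=O(\varepsilon^2)$ in $H^{1/2}$ in the Neumann case. By (2.1), (2.2) and (3.2), the corresponding boundary value of $Tv$, namely $2\varepsilon\partial_rv$ or $2v$, equals $c\,\varepsilon e^{ij\theta}+O(\varepsilon^2)$ in $C^1$, with $|c|$ bounded below. Dividing by $c\varepsilon$ proves the claim.

Let $j=0$. Then $\varepsilon\partial_rTv=v(0)/|\ln\varepsilon|+O(\varepsilon^2)$, with $|v(0)|$ bounded below. The mean of $\varepsilon\partial_rw$ is $O(|\ln\varepsilon|^{-2})$. Its other modes have $|m|\ge3$ and sum to $O(\varepsilon/|\ln\varepsilon|)$ in $H^{-1/2}$. Dividing $\varepsilon\partial_ru_0$ by its mean proves the claim. ∎

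## 4. The conical shape of the dispersion surfaces

We now let $\kappa=\kappa^*+\xi$ vary and apply Lemma 2.2 once more, with the eigenfunctions at $\kappa^*$ as quasimodes. Removing the factor $e^{i\xi\cdot x}$ turns (1.1) into the eigenvalue problem for the form

$$
q_\xi(u,w)=\langle\nabla u+i\xi u,\nabla w+i\xi w\rangle=q(u,w)+\xi\cdot J(u,w)+|\xi|^2\langle u,w\rangle
$$

on the fixed form domain of $A_\varepsilon$, where

$$
J(u,w)=i\int_{Y_\varepsilon}\big(u\nabla\bar w-\bar w\nabla u\big)\,dx\in\mathbb C^2 .
$$

**Lemma 4.1.** *Fix $\varepsilon$. Let $\omega^2>0$ be an eigenvalue of $A_\varepsilon$ of multiplicity two, with unit eigenfunctions $u_{\pm1}$ in the sectors $\pm1$. Let $\gamma$ be the first component of $J(u_1,u_{-1})$. Then the two band functions through $(\kappa^*,\omega)$ are*

$$
\omega\pm\frac{|\gamma|}{2\omega}|\xi|+O(|\xi|^2),
$$

*where the constant in the remainder may depend on $\varepsilon$.*

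*Proof.* The change of variables $x\mapsto Qx$ gives $J(u_j,u_l)=\tau^{j-l}QJ(u_j,u_l)$. The rotation $Q$ fixes no nonzero vector, and its eigenspace for $\tau$ is spanned by $(1,-i)$. Hence

$$
J(u_j,u_j)=0,\qquad J(u_1,u_{-1})=\gamma\,(1,-i).
$$

The Ritz values of $q_\xi$ on $X=\operatorname{span}\{u_1,u_{-1}\}$ are therefore $\omega^2\pm|\gamma||\xi|+|\xi|^2$.

By min–max, each frequency moves by at most $|\xi|$. So, for small $\xi$, a fixed small interval around $\omega^2$ contains exactly two eigenvalues of $q_\xi$. The space $X$ satisfies the hypothesis of Lemma 2.2 for $q_\xi$, with $\lambda=\omega^2$ and $\eta=O(|\xi|)$. Part (ii) of that lemma gives the eigenvalues $\omega^2\pm|\gamma||\xi|+O(|\xi|^2)$. Now take square roots. ∎

The slope is determined by the number

$$
S=\frac1N\sum_{p\in\Sigma}e^{3i\theta_p}.
$$

**Theorem 4.2.** *For either boundary condition and small $\varepsilon$, the two band functions through $(\kappa^*,\omega^*)$ are*

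$$
\omega^\pm(\kappa)=\omega^*\pm s\,|\kappa-\kappa^*|+O(|\kappa-\kappa^*|^2),\qquad s=\tfrac12|S|+O(\varepsilon).
$$

*In particular, the first two bands form a Dirac point with slope $\frac12+O(\varepsilon)$.*

*Proof.* By (3.2) and Lemma 2.1(i), the normalized eigenfunctions satisfy $\|u_{\pm1}-v_{\pm1}\|_{H^1(Y_\varepsilon)}=O(\varepsilon)$. In computing $\gamma$ we may thus replace $u_{\pm1}$ by $v_{\pm1}$, and $Y_\varepsilon$ by $Y$, at a cost of $O(\varepsilon)$. The plane waves are orthogonal on $Y$, so

$$
\gamma=\frac1N\sum_{p\in\Sigma}2k\cos\theta_p\,e^{2i\theta_p}+O(\varepsilon)=kS+O(\varepsilon).
$$

Here we used $\sum_pe^{i\theta_p}=0$. Lemma 4.1 gives the formula.

For $k=|\kappa^*|$, the set $\Sigma$ is a single orbit of $Q$, so $|S|=1$. By Lemma 3.1 and Theorem 3.2, $\omega^*$ is then the lowest frequency at $\kappa^*$. ∎

Since $\frac{1}{3\omega^*}\frac{2\pi}{a}=\frac{|\kappa^*|}{2\omega^*}=\frac12+O(\varepsilon^2)$, this completes the proof of (1.2).

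## 5. Dirac points in the higher bands

Theorems 3.2, 3.4 and 4.2 hold for every singular frequency. To obtain a Dirac point, it remains only to know that $S\ne0$. For the second and third singular frequencies this is the direct calculation given after Theorem 5.2.

### 5.1. A Dirac point near every singular frequency

The sum below is, up to a factor, a Fourier coefficient of a classical Hecke theta series, and its factorization is standard (cf. [18]).

**Lemma 5.1.** *For every singular frequency, $S\neq0$.*

*Proof.* Identify $\mathbb R^2$ with $\mathbb C$. Then $\Lambda^*=\kappa^*\sqrt{-3}\,\mathbb Z[\tau]$. Hence $S$ is a nonzero multiple of $\sum z^3$, taken over all $z\in\mathbb Z[\tau]$ with

$$
z\equiv1\pmod{\sqrt{-3}},\qquad |z|^2=M:=k^2/|\kappa^*|^2 .
$$

The ring $\mathbb Z[\tau]$ has unique factorization. An element prime to $\sqrt{-3}$ has exactly three associates congruent to $1$, and they have the same cube.

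Write $M=n^2\prod_l(\varpi_l\bar\varpi_l)^{e_l}$. Here the $\varpi_l\bar\varpi_l$ are distinct rational primes congruent to $1$ modulo $3$, and the integer $n$ collects the primes congruent to $2$. Choose signs so that $n\equiv\varpi_l\equiv1\pmod{\sqrt{-3}}$; then $\bar\varpi_l\equiv1$ as well. Unique factorization gives

$$
\sum z^3=3n^3\prod_l\sum_{m=0}^{e_l}\varpi_l^{3m}\,\bar\varpi_l^{\,3(e_l-m)} .
$$

The $l$-th factor is congruent to $\bar\varpi_l^{\,3e_l}$ modulo $\varpi_l$, so it is nonzero. ∎

**Theorem 5.2.** *Let $k$ be any singular frequency, and let $L$ be the number of $p\in\kappa^*+\Lambda^*$ with $|p|<k$. For small $\varepsilon$, the pair $(\kappa^*,\omega^*)$ of Theorem 3.2 is a Dirac point with slope $\frac12|S|+O(\varepsilon)$. It joins bands $L+N-2$ and $L+N-1$ of the Dirichlet problem, and bands $L+1$ and $L+2$ of the Neumann problem.*

*Proof.* Combine Theorem 4.2 and Lemma 5.1. The band numbers follow from Lemma 3.1 and the order of the frequencies in Theorem 3.2. ∎

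For $k=2|\kappa^*|$, the set $\Sigma$ is one orbit, so $|S|=1$. For $k=\sqrt7|\kappa^*|$, it consists of the orbits of $\kappa^*z$ with $z=-2\pm\sqrt{-3}$. Since $z^3=10\pm9\sqrt{-3}$, we get $|S|=10/(7\sqrt7)$. The first three Dirichlet Dirac points are therefore as follows.

| $k/\lvert\kappa^*\rvert$ | $N$ | bands | leading term of $\omega^*-k$ | limit of the slope |
|---|---|---|---|---|
| $1$ | 3 | 1, 2 | $\alpha\varepsilon^2/\lvert\kappa^*\rvert$ | $1/2$ |
| $2$ | 3 | 4, 5 | $2\alpha\varepsilon^2/\lvert\kappa^*\rvert$ | $1/2$ |
| $\sqrt7$ | 6 | 10, 11 | $2\sqrt7\,\alpha\varepsilon^2/\lvert\kappa^*\rvert$ | $5/(7\sqrt7)$ |

**Remark 5.3.** The frequencies and band numbers agree with [13]. The last two slopes are half of those printed in its Section 5: the coefficients $\frac43$ and $\frac{20}{21}$ there should be $\frac23$ and $\frac{10}{21}$.

Here is a second check for $k=2|\kappa^*|$. On the span of the three plane waves, the form $\xi\cdot J$, integrated over $Y$, has eigenvalues $2\xi\cdot p$. Their squares sum to $6k^2|\xi|^2$. The printed slope tends to $1$. It would require two matrix entries of modulus $2k|\xi|$, whose squares alone sum to $8k^2|\xi|^2$.

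### 5.2. The second Dirac point near $\sqrt7|\kappa^*|$

Section 5.2 of [13] reports a further Dirac point at distance $O(\varepsilon^4)$ from $\sqrt7|\kappa^*|$ and omits the calculation. The same quasimodes give it.

**Proposition 5.4.** *If $N=6$, then for small $\varepsilon$ there is a second Dirac point at $\kappa^*$, with frequency $k+\sigma c_1\varepsilon^4+O(\varepsilon^5)$, where $c_1>0$. Its slope is $\frac12|S|+O(\varepsilon)$.*

*Proof.* Let $t_p=1$ on one orbit in $\Sigma$ and $t_p=-1$ on the other. Then $E_j'$ is spanned by

$$
v_j'=(6|Y|)^{-1/2}\sum_{p\in\Sigma}t_p\,e^{ij\theta_p}e^{ip\cdot x}.
$$

Taylor expansion gives $v_0'=O(r^3)$ and $v_1'=c\,r^2e^{-2i\theta}+O(r^3)$, where $c$ is a nonzero multiple of $\sum_pt_pe^{3i\theta_p}$. We have $c\ne0$, because $e^{3i\theta_p}$ takes different values on the two orbits.

If $v=O(r^d)$ with $d\ge2$, then Lemma 2.1(ii) and (3.1) give

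$$
|\langle f,w\rangle|\le\|r^{1/2}f\|\,\|r^{-1/2}w\|\le C\varepsilon^{d+3/2}\|w\|_q .
$$

By Lemma 2.2(i) with $d=3$, the remaining eigenvalue in sector $0$ is $k^2+O(\varepsilon^{9/2})$.

In sector $1$, by (2.4) and Lemma 2.1(ii), the Rayleigh quotient of $Tv_1'$ is

$$
k^2+2\sigma\Phi(v_1')+O(\varepsilon^6)=k^2+8\pi\sigma|c|^2\varepsilon^4+O(\varepsilon^5).
$$

Apply Lemma 2.2 with $\eta=C\varepsilon^{7/2}$ and $g=\frac12\beta k^2\varepsilon^2$. By Theorem 3.2, the projection has rank one. The remaining eigenvalue in sector $1$ is thus $k^2+8\pi\sigma|c|^2\varepsilon^4+O(\varepsilon^5)$, and its eigenfunction is $v_1'+O(\varepsilon)$ in $H^1(Y_\varepsilon)$.

By symmetry, sector $-1$ has the same eigenvalue, with eigenfunction $v_{-1}'+O(\varepsilon)$. Sector $0$ does not have this eigenvalue, so the multiplicity is two. Since $t_p^2=1$, the calculation in Theorem 4.2 again gives $\gamma=kS+O(\varepsilon)$. Lemmas 4.1 and 5.1 finish the proof. ∎
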